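\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\His}{\mathrm{His}_\rho}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\hat}{\widehat}
\renewcommand{\rho}{\varrho}

\title{A Short Proof of the Hille--Yosida Theorem\\
for Evolutionary Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This note concerns \emph{evolutionary equations} in the sense of Picard
\cite{Picard}, that is, equations
\[
(\partial_t M(\partial_t)+A)u=f
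\]
on the real line, where $A$ is a closed operator on a Hilbert space and
$M$ is an analytic operator-valued function. Delay equations and
differential-algebraic equations are both of this form. An initial
condition therefore consists of a whole history, and only certain
histories can be prescribed.

In his habilitation thesis \cite{Thesis}, Trostorff identified the
admissible histories and constructed a semigroup on them. His main theorem
on this semigroup, \cite[Theorem 3.3.6]{Thesis}, says that it extends to
a $C_0$-semigroup exactly when an estimate of Hille--Yosida type holds.
The theorem is also the main result of the later article
\cite[Theorem 6.7]{Article}. In both places the semigroup is constructed
with a calculus of cut-off operators on extrapolation spaces, and it is
extended with the Widder--Arendt representation theorem \cite{Arendt}.
We know of no other proof.

We prove the theorem without these tools, using two observations. First,
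the admissible histories are precisely the pasts of the $H^1$-functions
that solve the homogeneous equation for positive times. The semigroup is
then just the shift on these solutions. Second, the Widder--Arendt theorem
produces a function with a prescribed Laplace transform, but here that
function is known from the start: it is the solution. It remains only to
bound its values, and the classical Post--Widder formula does this. For
$H^1$-functions, that formula follows from computing one variance.

Section 1 fixes the framework, and Section 2 proves the Hille--Yosida
theorem. Section 3, which does not depend on Section 2, gives a short
proof of the principal result in the other part of the thesis, the
characterization of exponential stability \cite[Theorem 2.1.3]{Thesis}.
Apart from basic functional analysis, we use only the theorems of
Plancherel and Paley--Wiener. No result of \cite{Thesis} or \cite{Article}
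is assumed. Throughout, $H$ is a complex Hilbert space,
$A\colon D(A)\subseteq H\to H$ is densely defined, closed and linear, and
$\N=\{0,1,\dots\}$.

\section{The framework}

For $\rho\in\R$ let $H_\rho$ be the space of measurable $f\colon\R\to H$
with
\[
|f|_\rho^2:=\int_\R|f(t)|^2\e^{-2\rho t}\dd t<\infty .
\]
Let $\chi_+$ and $\chi_-$ be the indicator functions of $\R_{\ge0}$ and
$\R_{\le0}$. We put $H_\rho^\pm:=\chi_\pm H_\rho$ and
$\tau_tf:=f(\cdot+t)$. The derivative $\partial_\rho f:=f'$ has the domain
$H_\rho^1:=\{f\in H_\rho\,;\,f'\in H_\rho\}$, whose elements are locally
absolutely continuous. We write
\[
\hat f(z):=\int_\R \e^{-zt}f(t)\dd t .
\]
By Plancherel's theorem, $f\mapsto(2\pi)^{-1/2}\hat f(\ii\cdot+\rho)$ is
unitary from $H_\rho$ onto $L_2(\R;H)$. By the Paley--Wiener theorem,
$f\mapsto\hat f$ is a bijection from $H_\rho^+$ onto the space of analytic
$\varphi\colon\C_{\Re>\rho}\to H$ with
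$\sup_{\sigma>\rho}\int_\R|\varphi(\ii\xi+\sigma)|^2\dd\xi<\infty$.
For both results see \cite[Section 1.8]{ABHN}.

For an $L(H)$-valued function $G$, let $G(\partial_\rho)$ be the operator
that multiplies $\hat f(\ii\cdot+\rho)$ by $G(\ii\cdot+\rho)$. If $G$ is
bounded on the line $\Re z=\rho$, this operator is bounded on $H_\rho$
and commutes with translations. It then also preserves $H^1_\rho$ and
commutes with $\partial_\rho$ there. The following facts are standard.

\begin{lem}\label{lem:calculus}
Let $G\colon\C_{\Re>\alpha}\to L(H)$ be bounded and analytic, and let
$\rho,\sigma>\alpha$.
\begin{enumerate}
\item[(a)] If $f\in H_\rho^+$, then $G(\partial_\rho)f$ lies in
$H_\rho^+$ and has the transform $G\hat f$ on $\C_{\Re>\rho}$.
\item[(b)] If $f\in H_\rho\cap H_\sigma$, then
$G(\partial_\rho)f=G(\partial_\sigma)f$.
\end{enumerate}
\end{lem}

\begin{proof}
By Paley--Wiener, $G\hat f=\hat h$ for some $h\in H_\rho^+$. Taking
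$L_2$-limits as $\Re z\downarrow\rho$ gives $h=G(\partial_\rho)f$, which
proves (a). Statement (b) follows from (a) if $f$ vanishes on $\R_{<0}$.
By translation it holds for $\chi_{[-n,\infty[}f$, and we let $n\to\infty$.
\end{proof}

\begin{defn}
A \emph{material law} is an analytic function $M\colon D(M)\to L(H)$ on an
open set containing a right half plane. The problem associated with $M$ and
$A$ is \emph{well-posed} if there is $\alpha\in\R$ such that $zM(z)+A$ is
boundedly invertible for all $z\in D(M)\cap\C_{\Re>\alpha}$ and
\[
R(z):=(zM(z)+A)^{-1}
\]
extends to a bounded analytic function on $\C_{\Re>\alpha}$. The infimum
of these $\alpha$ is denoted by $s_0(M,A)$.
\end{defn}

From now on the problem is assumed to be well-posed. Let $S_M$ be the set
of $\rho\in\R$ such that $\ii\xi+\rho\in D(M)$ for almost all $\xi\in\R$.
For $\rho\in S_M$ with $\rho>s_0(M,A)$, the \emph{solution operator} is
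\[
S_\rho:=\bigl(\overline{\partial_\rho M(\partial_\rho)+A}\bigr)^{-1}
=R(\partial_\rho).
\]
To see the equality, note that $R(\partial_\rho)$ is a bounded, injective
left inverse of $\partial_\rho M(\partial_\rho)+A$. The range of the latter
operator is dense, since it contains every $f$ for which
$\hat f(\ii\cdot+\rho)$ has compact support in
$\{\xi\,;\,\ii\xi+\rho\in D(M)\}$.

Finally, let $Q$ be the orthogonal projection on $H\times H$ whose kernel
is the graph of $A$. Thus
\begin{equation}\label{eq:Q}
Q(x,y)=0\quad\Longleftrightarrow\quad x\in D(A)\text{ and }Ax=y .
\end{equation}

\section{Initial conditions and semigroups}

Let $b(M)$ be the infimum of all $\alpha\ge0$ such that $M$ is defined and
bounded on $\C_{\Re\ge\alpha}$. In this section we assume $b(M)<\infty$,
fix $\rho>\max\{s_0(M,A),b(M)\}$, and write $\cM:=M(\partial_\rho)$. In
particular, $\rho>0$. As in \cite{Thesis}, $M$ is assumed to be
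\emph{regularizing}: the limit $(\cM\chi_+x)(0+)$ exists for every $x\in H$.

\subsection{Admissible histories}

We first recall the definitions of \cite[Section 3.2]{Thesis}. They
involve distributional derivatives $f'$ of functions $f\in H_\rho^+$, such
as $\delta_0x=(\chi_+x)'$. For these one sets
\[
S_\rho f':=(S_\rho f)',\qquad \hat{f'}(z):=z\hat f(z)\quad(\Re z>\rho).
\]
Every element of $H_\rho^+$ is such a derivative, and for it these
formulas give the previous meanings. The extended transform is again
injective, and by Lemma \ref{lem:calculus}(a) the operator $S_\rho$ still
acts on it as multiplication by $R$.

Let $g\in\chi_-H_\rho^1$. Then $g+\chi_+g(0-)\in H^1_\rho$, so $\cM g$
differs from a continuous function by $\cM\chi_+g(0-)$. Hence both limits
$(\cM g)(0\pm)$ exist, and we may put
\[
\Gamma g:=(\cM g)(0-)-(\cM g)(0+),\qquad
Kg:=(\chi_+\cM g)'-\delta_0\,(\cM g)(0+),
\]
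\begin{equation}\label{eq:h}
h_g(z):=\Gamma g-\hat{Kg}(z)=(\cM g)(0-)-z\,\hat{\chi_+\cM g}(z)
\qquad(\Re z>\rho).
\end{equation}
For each $x\in H$, the distribution $S_\rho(\delta_0x-Kg)$ is supported
in $\R_{\geq 0}$ and has the transform $R(z)(x-\Gamma g+h_g(z))$.

\begin{defn}
The space $\His$ of \emph{admissible histories} consists of all
$g\in\chi_-H^1_\rho$ such that\footnote{In \cite{Thesis} the condition is
written as $S_\rho(\delta_0x-Kg)-\chi_+g(0-)\in H_\rho^1$. This is
equivalent, because $g+\chi_+g(0-)\in H^1_\rho$. Our $r_g$ is
$\sqrt{2\pi}$ times the one used there, which affects only the constant
in Theorem \ref{thm:HY}.}
\[
g+S_\rho(\delta_0x-Kg)\in H_\rho^1\quad\text{for some }x\in H.
\]
For $g\in\His$ and $\lambda>\rho$ we set
\[
u_g:=g+S_\rho(\delta_0\Gamma g-Kg),\qquad
r_g(\lambda):=(\lambda M(\lambda)+A)^{-1}h_g(\lambda).
\]
\end{defn}

By construction, $r_g$ is the Laplace transform of $\chi_+u_g$. The next
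lemma describes $\His$ in terms of the space of strong solutions
\[
\cU:=\{u\in H_\rho^1\,;\ u(t)\in D(A)\text{ and }(\cM u)'(t)+Au(t)=0
\text{ for a.e. }t>0\}.
\]

\begin{lem}\label{lem:solutions}
The map $u\mapsto\chi_-u$ is a bijection from $\cU$ onto $\His$, and its
inverse is $g\mapsto u_g$.
\end{lem}

\begin{proof}
Let $u\in H_\rho^1$ and $x\in H$ be arbitrary. Put $g:=\chi_-u$ and
$v:=\chi_+u$. We claim that
\begin{equation}\label{eq:claim}
v=S_\rho(\delta_0x-Kg)\quad\Longleftrightarrow\quad
x=\Gamma g\ \text{ and }\ u\in\cU .
\end{equation}
Let $w:=\chi_+(\cM u)'$. Since $\cM v$ vanishes on $\R_{<0}$, we have
$(\cM u)(0)=(\cM g)(0-)$ and $\chi_+\cM u=\cM v+\chi_+\cM g$. Integration
by parts and \eqref{eq:h} therefore give
\[
\hat w(z)=z\,\hat{\chi_+\cM u}(z)-(\cM u)(0)=zM(z)\hat v(z)-h_g(z)
\qquad(\Re z>\rho).
\]
Put $c:=x-\Gamma g$. The left side of \eqref{eq:claim} says that
$\hat v=R\,(c+h_g)$. By the last formula, this means that
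$\hat v(z)\in D(A)$ and $A\hat v(z)=c-\hat w(z)$, that is,
\[
Q\bigl(\hat v(z),-\hat w(z)\bigr)+Q(0,c)=0\qquad(\Re z>\rho).
\]
The first summand is the Laplace transform of $Q(v,-w)$, so it tends to
$0$ as $z\to+\infty$. The equation thus holds if and only if $Q(0,c)=0$
and $Q(v,-w)=0$ almost everywhere. By \eqref{eq:Q}, these conditions mean
$c=0$ and $u\in\cU$. This proves \eqref{eq:claim}.

Now let $g\in\His$, with $x$ as in the definition. Applying
\eqref{eq:claim} to $u:=g+S_\rho(\delta_0x-Kg)$ shows that $u=u_g\in\cU$,
and clearly $\chi_-u_g=g$. Conversely, let $u\in\cU$ and $g:=\chi_-u$.
Then \eqref{eq:claim} with $x=\Gamma g$ shows that $g\in\His$ and $u=u_g$.
\end{proof}

\subsection{The associated $C_0$-semigroup}

Fix $\mu\le\rho$, and give $H\times H_\mu^-$ the norm
$\|(x,g)\|:=|x|+|g|_\mu$. Note that $|g|_\mu\le|g|_\rho$ for
$g\in H_\rho^-$.

\begin{defn}
Let $D_\rho:=\{(g(0-),g)\,;\,g\in\His\}$, and let $X_\rho^\mu$ be its
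closure in $H\times H^-_\mu$. For $t\ge0$ define
$T(t)=(T^{(1)}(t),T^{(2)}(t))$ on $D_\rho$ by
\[
T(t)(g(0-),g):=\bigl(u_g(t),\chi_-\tau_tu_g\bigr).
\]
\end{defn}

By Lemma \ref{lem:solutions}, $Ju:=(u(0),\chi_-u)$ defines a linear
bijection $J\colon\cU\to D_\rho$. Since $\cM$ commutes with translations,
$\tau_t\cU\subseteq\cU$ for $t\geq0$. Thus
\[
T(t)=J\tau_tJ^{-1}
\]
is a semigroup of linear maps on $D_\rho$. Its orbits are continuous,
because each $u\in\cU$ is continuous and translations are strongly
continuous on $H_\rho$. To extend $T$ to $X^\mu_\rho$ we need norm bounds,
and these come from the following form of the Post--Widder formula.

\begin{lem}\label{lem:PW}
For $f\in H^1(\R_{>0};H)$, extended by zero, we have
\[
\sup_{t\ge0}|f(t)|
=\sup_{n\in\N,\ \lambda>0}\frac{\lambda^{n+1}}{n!}\,|\hat f^{(n)}(\lambda)|.
\]
\end{lem}

\begin{proof}
The function $p(s):=\lambda^{n+1}s^n\e^{-\lambda s}/n!$ is a probability
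density on $\R_{>0}$ with mean $(n+1)/\lambda$ and variance
$(n+1)/\lambda^2$. Differentiation under the integral sign gives
\[
(-1)^n\frac{\lambda^{n+1}}{n!}\hat f^{(n)}(\lambda)
=\int_0^\infty p(s)f(s)\dd s ,
\]
which proves ``$\ge$''. Given $t>0$, take $\lambda=(n+1)/t$, so that $p$
has mean $t$ and variance $t^2/(n+1)$. By the Cauchy--Schwarz inequality,
$|f(s)-f(t)|\le L|s-t|^{1/2}$, where $L$ is the norm of $f'$ in
$L_2(\R_{>0};H)$. Jensen's inequality now yields
\[
\Bigl|\int_0^\infty p(s)f(s)\dd s-f(t)\Bigr|
\le L\int_0^\infty p(s)|s-t|^{1/2}\dd s
\le L\Bigl(\frac{t^2}{n+1}\Bigr)^{1/4}.
\]
Letting $n\to\infty$ proves ``$\le$''.
\end{proof}

For a Banach space $Y$, let $C_\omega(\R_{\ge0};Y)$ be the space of
continuous $f\colon\R_{\geq0}\to Y$ for which the norm
$\sup_{t\geq0}\e^{-\omega t}|f(t)|_Y$ is finite. We can now prove the main
theorem.

\begin{thm}[{\cite[Theorem 3.3.6]{Thesis}}]\label{thm:HY}
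Let $\mu\le\rho$. Then $T$ extends to a $C_0$-semigroup on $X^\mu_\rho$ if
and only if there are $C\ge1$ and $\omega\ge\rho$ such that
\begin{equation}\label{eq:HY}
\frac1{n!}|r_g^{(n)}(\lambda)|\le
\frac{C}{(\lambda-\omega)^{n+1}}\bigl(|g(0-)|+|g|_\mu\bigr)
\qquad(g\in\His,\ n\in\N,\ \lambda>\omega).
\end{equation}
In this case the operators
\[
T^{(1)}\colon X^\mu_\rho\to C_\omega(\R_{\ge0};H),\qquad
T^{(2)}\colon X^\mu_\rho\to C_{\omega+\varepsilon}(\R_{\ge0};H^-_\mu)
\]
are bounded for every $\varepsilon>0$.
\end{thm}

\begin{proof}
Let $\omega\ge\rho$ and $y=(g(0-),g)\in D_\rho$. The function
$t\mapsto\e^{-\omega t}u_g(t)$ belongs to $H^1(\R_{>0};H)$ and has the
Laplace transform $r_g(\cdot+\omega)$. By Lemma \ref{lem:PW}, the estimate
\eqref{eq:HY} is therefore equivalent to
\begin{equation}\label{eq:first}
|T^{(1)}(t)y|=|u_g(t)|\le C\e^{\omega t}\|y\|
\qquad(y\in D_\rho,\ t\ge0).
\end{equation}
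If $T$ extends to a $C_0$-semigroup, then \eqref{eq:first} holds for large
$C$ and $\omega$, since every $C_0$-semigroup is exponentially bounded.

Conversely, assume \eqref{eq:first}. As $\mu\le\omega$, we obtain
\begin{equation}\label{eq:second}
|T^{(2)}(t)y|_\mu^2
=\e^{2\mu t}|g|_\mu^2+\int_0^t\e^{2\mu(t-s)}|u_g(s)|^2\dd s
\le(1+C^2t)\,\e^{2\omega t}\|y\|^2 .
\end{equation}
So the operators $T(t)$ are bounded on $D_\rho$, locally uniformly in $t$.
By density they extend to $X_\rho^\mu$, and the semigroup law, the
continuity of the orbits and the bounds \eqref{eq:first} and
\eqref{eq:second} carry over. These bounds also give the last assertion,
because $(1+C^2t)\e^{-2\varepsilon t}$ is bounded on $\R_{\geq0}$.
\end{proof}

\section{Exponential stability}

In this section the only standing assumption is well-posedness.

\begin{defn}
The problem is \emph{exponentially stable with decay rate} $\nu_0>0$ if
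$S_\rho f\in H_{-\nu}$ whenever $\rho\in S_M$, $\rho>s_0(M,A)$,
$0\le\nu<\nu_0$ and $f\in H_\rho\cap H_{-\nu}$.
\end{defn}

The next theorem contains \cite[Theorem 2.1.3]{Thesis}, where
$]-\nu_0,0]\subseteq S_M$ is assumed in addition.

\begin{thm}\label{thm:stab}
Let $\nu_0>0$, and assume that $\Omega_\nu:=D(M)\cap\C_{\Re>-\nu}$ is
connected for some values $\nu<\nu_0$ arbitrarily close to $\nu_0$. Then
the problem is exponentially stable with decay rate $\nu_0$ if and only if
$s_0(M,A)\le-\nu_0$.
\end{thm}

\begin{proof}
If $s_0(M,A)\le-\nu_0$, then Lemma \ref{lem:calculus}(b) gives
$S_\rho f=R(\partial_{-\nu})f\in H_{-\nu}$ for all $\rho,\nu,f$ as in the
definition.

Conversely, assume exponential stability. Take $0\le\nu<\nu_0$ with
$\Omega_\nu$ connected; it suffices to show $s_0(M,A)\le-\nu$. Choose
$\rho>\max\{0,s_0(M,A)\}$ with $\C_{\Re\ge\rho}\subseteq D(M)$. The
operator $S_\rho$ is bounded on $H_\rho^+$ and preserves the continuously
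embedded subspace $H_{-\nu}^+$. By the closed graph theorem it is bounded
on $H^+_{-\nu}$, say with norm $C$.

For $\Re w<-\nu$ let $e_w(t):=\chi_+(t)\e^{wt}$, so that
$\hat{e_w}(z)=(z-w)^{-1}$. The formula
\[
N(z)x:=(z-w)\,\hat{S_\rho(e_wx)}(z)\qquad(x\in H)
\]
defines an analytic function $N\colon\C_{\Re>-\nu}\to L(H)$. It equals $R$
on $\C_{\Re>\rho}$ by Lemma \ref{lem:calculus}(a), and hence it does not
depend on $w$. Given $z$, put $a:=\Re z+\nu>0$ and choose $w:=z-2a$. Then
$|e_wx|_{-\nu}=|x|/\sqrt{2a}$. Moreover,
$|\hat f(z)|\le|f|_{-\nu}/\sqrt{2a}$ for $f\in H^+_{-\nu}$ by the
Cauchy--Schwarz inequality. Thus
\[
|N(z)x|\le 2a\cdot\frac1{\sqrt{2a}}\cdot\frac{C|x|}{\sqrt{2a}}=C|x| .
\]
Finally, for $x\in D(A)$ and $y\in H$ the functions
\[
z\mapsto N(z)(zM(z)+A)x-x,\qquad
z\mapsto Q\bigl(N(z)y,\;y-zM(z)N(z)y\bigr)
\]
are analytic on $\Omega_\nu$ and vanish on $\C_{\Re>\rho}$. Hence they
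vanish on $\Omega_\nu$. By \eqref{eq:Q}, this says that $N(z)$ is the
inverse of $zM(z)+A$ for every $z\in\Omega_\nu$. Since $N$ is bounded and
analytic on $\C_{\Re>-\nu}$, we conclude that $s_0(M,A)\le-\nu$.
\end{proof}

\section{Notes}

Both theorems, and the definitions in their statements, are due to
Trostorff. What this note contributes is the shorter route to them.

Lemma \ref{lem:solutions} takes the place of the cut-off calculus in
\cite[Section 3.1]{Thesis}. It also replaces three separate arguments in
\cite[Sections 3.2 and 3.3]{Thesis}, which show that $x=\Gamma g$, that
$u_g$ solves the equation, and that $\His$ is invariant. The inclusion
$u_g\in\cU$ is proved there in a weak form. Regarding a semigroup as a
shift along solutions is familiar from delay equations; see \cite{BP}.

Lemma \ref{lem:PW} is classical. The inversion formula goes back to Post
and Widder, see \cite[Theorem 1.7.7]{ABHN}, and its proof by the mean and
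variance of the gamma distribution can be found in
\cite[Chapter VII]{Feller}. For the orbit of a $C_0$-semigroup it is
Hille's exponential formula. It also appears in \cite[Appendix C]{Thesis},
as the first step towards the Widder--Arendt theorem. The remaining steps
taken there are a convergence result for the inversion operators, a
Riesz--Stieltjes representation and the vector-valued Rademacher theorem.
They serve to construct a function from its transform, so none of them is
needed here. The estimate \eqref{eq:second} is the one used in
\cite{Thesis}.

In Theorem \ref{thm:stab}, the use of the closed graph theorem follows
\cite{Thesis}; see also \cite[Chapter 11]{STW} for a textbook treatment of
exponential stability. The proof in \cite{Thesis} goes on with the
representation theorem for causal translation-invariant operators
\cite{FS,Weiss} and a connectedness argument based on Neumann series. We
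avoid the representation theorem because the symbol is already known on a
half plane. Its continuation can then be bounded by the standard device of
testing a multiplier on the reproducing kernels $e_w$, which also play a
role in \cite{Weiss}. The identity theorem, applied through the projection
$Q$, replaces the Neumann series.

\end{document}
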